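# Exact block inequalities for quantum Ising models in dimension $d$: applications to the pure and random ferromagnet, and to correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the quantum Ising chain, the block renormalization of Fernandez-Pacheco multiplies the ratios $J/h$ and gives the exact critical point. Its extension to $d>1$ by Monthus [arXiv:1409.8459] is approximate, and points numerically to an Infinite Disorder Fixed Point in $d=2$. We prove that the multiplication rule survives on every graph as an exact inequality for the ground-state susceptibility of the original Hamiltonian. For the pure model, it shows that $h_c/J$ is at least the connective constant of the lattice. For the random ferromagnet, it gives $\nu_{typ}\le 1$ in every dimension, with an amplitude that is exact in $d=1$. It also shows that a finite-size exponent $\nu_{FS}>1$ forces activated scaling with $\psi\ge 1-1/\nu_{FS}$, so that in $d=2$ only the marginal case $\nu_{FS}=1$ is left open. When the disorder has an arbitrarily weak Gaussian component with correlations decaying as $r^{-\rho}$, $\rho<2$, we prove activated scaling at the critical point in every dimension, with no scaling hypothesis.

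## I. Introduction

We consider the ground state of the ferromagnetic quantum Ising model

$$H=-\sum_i h_iX_i-\sum_{\langle i,j\rangle}J_{ij}Z_iZ_j ,\tag{1}$$

where $X_i,Z_i$ are Pauli matrices and $h_i,J_{ij}>0$.

In $d=1$, the self-dual block renormalization of Fernandez-Pacheco [1] reproduces the exact critical point and $\nu=1$. For the random chain [2], it also reproduces the exponents $\psi=1/2$, $\nu_{typ}=1$ and $\nu_{FS}=2$ of Fisher's Infinite Disorder Fixed Point [3].

Monthus [4] extended the procedure to $d=2,3$ in a way that respects the symmetry between the axes. For the random square lattice, numerical iteration gave $\psi\simeq0.65$, $\nu_{typ}\simeq0.44$ and $\nu_{FS}\simeq1.25$. Strong Disorder Renormalization [5,6] gives $\psi\simeq0.48$ and $\nu_{FS}\simeq1.24$. Recent quantum Monte Carlo results are presented and reviewed in [7].

These results for $d>1$ are numerical. Analytical treatments concern the percolation threshold of diluted lattices [8], or the lowest order of perturbation theory, which leads to a directed polymer [9]. The rigorous works [10–12] establish the existence of the two phases far from the transition. We know of no published upper bound on $\nu_{typ}$ for $d>1$, and of no published proof of activated scaling at a generic critical point.

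One may therefore ask which part of the one-dimensional rule is exactly true in higher dimensions. Our answer concerns the static susceptibility

$$\chi_{xy}=\int_{-\infty}^{\infty}G_{xy}(t)\,dt,\qquad G_{xy}(t)=\langle Z_x\,e^{-|t|(H-E_0)}Z_y\rangle .\tag{2}$$

We prove that on any finite connected graph, if $J'_{ij}\ge J_{ij}$ and $h'_i\le h_i$, then

$$\boxed{\ \frac{\chi'_{xy}}{\chi_{xy}}\ \ge\ \min_{\gamma:\,x\to y}\ \prod_{\langle i,j\rangle\in\gamma}\frac{J'_{ij}}{J_{ij}}\ \prod_{i\in\gamma}\frac{h_i}{h'_i}\ }\tag{3}$$

where the minimum runs over paths, endpoints included. The Griffiths inequalities give only the lower bound $1$.

Section II contains the proof of Eq. (3), and section III recalls why the chain saturates it. In section IV we deduce block inequalities. They are applied to the pure model in section V, to independent disorder in section VI and to correlated disorder in section VII. Section VIII states what remains open. A finite-size criterion is proved in Appendix A.

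## II. Elementary inequality

### A. Standard tools

On a finite graph the ground state is unique, real and analytic in the parameters. Write $W=H-E_0$, let $R$ be the inverse of $W$ on the excited states (and zero on the ground state), and let $\epsilon$ be the gap. Then

$$\chi_{xy}=\chi_{yx}=2\langle Z_xRZ_y\rangle\le 2/\epsilon .\tag{4}$$

A superscript $A$ denotes the system restricted to a set $A$, with free boundaries.

By the Trotter formula, the ground state is a limit of classical ferromagnets with spins $\sigma_i(t)$ [11,13]. We use four classical facts.

**(i) Griffiths inequalities.** Correlations increase when a coupling increases, a transverse field decreases, or spins are pinned to $+$.

**(ii) Reflection inequality [14].** In static non-negative longitudinal fields, for $s,t>0$,

$$\langle\sigma_x(s)\,\sigma_j(0)\,\sigma_i(t)\rangle\ \ge\ \langle\sigma_x(s)\,\sigma_j(0)\,\sigma_i(-t)\rangle .\tag{5}$$

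To see this, pair each spin $\sigma$ at positive time with its mirror image $\bar\sigma$, and set $\alpha=(\sigma+\bar\sigma)/2$, $\beta=(\sigma-\bar\sigma)/2$. The Boltzmann weight is a series with non-negative coefficients in the $\alpha$'s, the $\beta$'s and the spins at time $0$. The difference of the two sides is $2\langle(\alpha_x+\beta_x)\sigma_j\beta_i\rangle$, and every monomial has a non-negative sum over configurations. The same argument without $\sigma_j$ shows that $G_{xy}(t)$ decreases with $|t|$.

**(iii) Simon–Lieb inequality [15,16].** For classical couplings $K$ and a region $S$ containing $v$ but not $w$,

$$\langle\sigma_v\sigma_w\rangle\le\sum_{a\in S,\,a'\notin S}\langle\sigma_v\sigma_a\rangle_S\,\tanh K_{aa'}\,\langle\sigma_{a'}\sigma_w\rangle .$$

For $x\in A$ and $y\notin A$, this gives

$$\chi_{xy}\le\sum_{i\in A,\,j\notin A}\chi^A_{xi}J_{ij}\chi_{jy}.\tag{6}$$

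One may also take for $w$ a set of spins pinned to $+$ outside $S=A\times[t-\tau,t+\tau]$. Then

$$\langle\sigma_x(t)\rangle\le\Big[\sum_{i\in A,\,j\notin A}\chi^A_{xi}J_{ij}+2\sum_{i\in A}G^A_{xi}(\tau)\Big]\,\sup_{\partial S}\langle\sigma\rangle ,\tag{7}$$

where $\partial S$ is the outer boundary of $S$.

**(iv) Random-cluster representation [11,13].** We use its FKG inequality and the fact that the wired boundary condition dominates all others.

### B. Sum rules for the magnetization

Add a term $-bZ_y$ with $b\ge0$, and write

$$H=-\sum_iT_i-\sum_{\langle i,j\rangle}V_{ij},\qquad T_i=h_iX_i+\delta_{iy}\,bZ_y,\qquad V_{ij}=J_{ij}Z_iZ_j .$$

In this subsection and the next, $W$, $R$ and the ground state $|0\rangle$ refer to this Hamiltonian. Let $m=\langle Z_x\rangle$.

Multiply one term $O$ (some $T_i$ or $V_{ij}$) by $1+\eta$. First-order perturbation theory gives

$$\partial_\eta m\big|_{\eta=0}=2\langle Z_xRO\rangle=2\langle Z_xR^2[H,O]\rangle ,\tag{8}$$

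because $R=R^2W$ and $WO|0\rangle=[H,O]|0\rangle$.

For each oriented bond define $C_{ij}=[V_{ij},T_i]$. Then

$$[H,V_{ij}]=C_{ij}+C_{ji},\qquad [H,T_i]=-\sum_jC_{ij}.$$

With $Q_{ij}=2\langle Z_xR^2C_{ij}\rangle$, Eq. (8) becomes

$$J_{ij}\frac{\partial m}{\partial J_{ij}}=Q_{ij}+Q_{ji},\qquad -h_i\frac{\partial m}{\partial h_i}=\delta_{iy}\,b\frac{\partial m}{\partial b}+\sum_jQ_{ij}.\tag{9}$$

### C. Positivity of $Q_{ij}$

The matrix $C_{ij}$ is real and antisymmetric, so $C_{ij}|0\rangle$ is orthogonal to $|0\rangle$. Hence

$$Q_{ij}=2\int_0^\infty s\,\langle Z_xe^{-sW}C_{ij}\rangle\,ds .$$

Since $[W,Z_i]=h_i[Z_i,X_i]$, we also have $C_{ij}=J_{ij}[W,Z_i]Z_j=J_{ij}Z_j[W,Z_i]$.

Fix $s>0$ and consider

$$F(t)=\langle\sigma_x(s)\sigma_j(0)\sigma_i(t)\rangle=\begin{cases}\langle Z_xe^{-(s-t)W}Z_i\,e^{-tW}Z_j\rangle,&0\le t\le s,\\[2pt] \langle Z_xe^{-sW}Z_j\,e^{tW}Z_i\rangle,&t\le0 .\end{cases}$$

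Both one-sided derivatives at $t=0$ equal $\langle Z_xe^{-sW}C_{ij}\rangle/J_{ij}$. Equation (5) says that $F(t)\ge F(-t)$ for $t>0$, so $F'(0)\ge0$. Therefore $Q_{ij}\ge0$ for all $b\ge0$.

At $b=0$, spin-flip symmetry gives $m=Q_{ij}=0$, while $\partial_bm=\chi_{xy}$. Thus $r_{ij}=\partial_bQ_{ij}|_{b=0}$ is non-negative. The first order in $b$ of Eq. (9) reads, with $\chi=\chi_{xy}$,

$$J_{ij}\frac{\partial\chi}{\partial J_{ij}}=r_{ij}+r_{ji},\qquad -h_i\frac{\partial\chi}{\partial h_i}=\delta_{iy}\,\chi+\sum_jr_{ij},\qquad r_{ij}\ge0 .\tag{10}$$

### D. Conserved current

Since $\chi_{xy}=\chi_{yx}$, we may exchange the roles of $x$ and $y$. This gives a second family $\tilde r_{ij}\ge0$ that satisfies Eq. (10) with $\delta_{ix}$ in place of $\delta_{iy}$. Subtracting the two versions, the difference $I_{ij}=r_{ij}-\tilde r_{ij}$ obeys

$$I_{ij}=-I_{ji},\qquad \sum_jI_{ij}=(\delta_{ix}-\delta_{iy})\,\chi,\qquad r_{ij}\ge I_{ij}^+\equiv\max(I_{ij},0).\tag{11}$$

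It is a conserved current of strength $\chi$ from $x$ to $y$.

### E. Integration

Set $a_i=\ln(h_i/h'_i)\ge0$ and $f_{ij}=\ln(J'_{ij}/J_{ij})\ge0$. Give the step $i\to j$ the cost $a_i+f_{ij}$, and let $D_i$ be the smallest cost of a path from $i$ to $y$. Then $D_y=0$ and $a_i+f_{ij}\ge D_i-D_j$.

Interpolate with the parameters $h_ie^{-\lambda a_i}$ and $J_{ij}e^{\lambda f_{ij}}$, for $0\le\lambda\le1$. Equations (10) and (11) hold at each $\lambda$. With sums over oriented bonds, they give

$$\frac{d\chi}{d\lambda}=a_y\chi+\sum_{i,j}r_{ij}(a_i+f_{ij})\ \ge\ a_y\chi+\sum_{i,j}I^+_{ij}(D_i-D_j)=a_y\chi+\sum_iD_i\sum_jI_{ij}=(a_y+D_x)\,\chi .$$

Hence $\chi'/\chi\ge e^{a_y+D_x}$, which is Eq. (3).

### F. Physical meaning

Equation (3) says that $\chi_{xy}$ grows at least linearly with the couplings across any surface separating $x$ from $y$. Two limits explain this:

(a) Weak couplings transmit the response at first order.

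(b) Strong couplings saturate the equal-time correlation, but they slow down the joint tunneling of the two sides, and $\chi_{xy}$ grows through its time integral.

In a classical chain the second mechanism is absent, and the factor $\tanh J$ saturates.

## III. Reminder on the chain

For an open chain of $L$ sites, the end-to-end susceptibility follows from the usual Jordan–Wigner operators $A_k=X_1\cdots X_{k-1}Z_k$ and $B_k=X_1\cdots X_kZ_k$. They satisfy

$$[H,B_k]=-2h_kA_k+2J_kA_{k+1},$$

where the last term is absent for $k=L$. Consequently

$$Z_1=-\tfrac12\Big[H,\sum_kc_kB_k\Big],\qquad c_k=\frac{J_1\cdots J_{k-1}}{h_1\cdots h_k},$$

and Eq. (4) gives $\chi_{1L}=-\sum_kc_k\langle Z_LB_k\rangle$. For $k<L$ the matrix $Z_LB_k$ is antisymmetric, while $Z_LB_L=-X_1\cdots X_L$ has expectation $-1$. Thus

$$\chi_{1L}=\frac{J_1\cdots J_{L-1}}{h_1\cdots h_L},\tag{12}$$

and Eq. (3) is an equality.

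The product of $\chi_{1L}$ with the outgoing coupling is $\prod_iJ_i/h_i$. Up to the labeling of sites, this is the renormalized ratio of the Fernandez-Pacheco procedure [2,4]. We therefore take the susceptibility of a block, times its outgoing coupling, as the block variable in any dimension.

## IV. Block inequalities in dimension $d$

### A. Lower bound

Split the sites into $A\ni x$ and $B\ni y$, and multiply all couplings between $A$ and $B$ by $\lambda\le1$. Every path from $x$ to $y$ uses one of them, so Eq. (3) gives $\chi_{xy}(1)\ge\chi_{xy}(\lambda)/\lambda$. As $\lambda\to0$, the right side tends to its first-order value:

$$\chi_{xy}\ \ge\sum_{i\in A,\,j\in B}\chi^A_{xi}\,J_{ij}\,\chi^B_{jy}.\tag{13}$$

This reverses the Simon–Lieb inequality (6), with $\chi^B$ in the last factor. Reversed Simon–Lieb inequalities with an error term have been used for high-dimensional percolation [17]. Here no error term is needed.

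Now take any partition into blocks, and let $B_0$ be the block of $x$. If $y\in B_0$, then $\chi_{xy}\ge\chi^{B_0}_{xy}$. Otherwise, apply Eq. (13) with $A=B_0$ and repeat in the remaining graph. This yields

$$\boxed{\ \chi_{xy}\ \ge\ \sum\ \chi^{B_0}_{x\,i_0}\,J_{i_0j_1}\,\chi^{B_1}_{j_1i_1}\,J_{i_1j_2}\cdots\chi^{B_n}_{j_n\,y}\ }\tag{14}$$

The sum runs over sequences of distinct blocks leading from $x$ to $y$, and over the bonds joining consecutive blocks.

A single site has $\chi_{ii}=1/h_i$. With single-site blocks, Eq. (14) becomes

$$\chi_{xy}\ \ge\sum_{\gamma:\,x\to y\ \text{self-avoiding}}\ \frac{\prod_{\langle i,j\rangle\in\gamma}J_{ij}}{\prod_{i\in\gamma}h_i}.\tag{15}$$

Polymer sums of this kind appear in [9] at lowest order in $J/h$. They are thus lower bounds for all values of the parameters.

### B. Upper bound

Let $M_v(\tau)=\langle\sigma_v(0)\rangle$ when all spins are pinned to $+$ at the times $\pm\tau$. In the wired random-cluster measure of this time slab, $M_v(\tau)$ is the probability that $(v,0)$ is connected to the boundary.

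By FKG, with probability at least $\Pi=\prod_v(1-M_v(\tau))$ no point at time $0$ is connected to the boundary. In that case no cluster crosses the slab. By wired domination, the same bound holds conditionally on any configuration outside the slab. Hence $G_{xy}(t)\le(1-\Pi)^{\lfloor|t|/2\tau\rfloor}$, and

$$\chi_{xy}\le4\tau\prod_v\frac1{1-M_v(\tau)} .\tag{16}$$

We also need a bound on each factor, for a subgraph of $\mathbb Z^d$ with $J_{ij}\le1$ and $\tau\ge1$. Pin to $+$ everything except $\sigma_v(t)$ for $|t|<1$, which only increases the magnetization. Relative to the constant trajectory, a trajectory with $n$ flips has a weight between $e^{-8d}h_v^n$ and $h_v^n$.

The probability that $\sigma_v(0)=-1$ is therefore at least $e^{-8d}\sinh^2h_v/\cosh2h_v$. It follows that

$$-\ln(1-M_v(\tau))\le Y_v\equiv8d+2\ln\coth h_v .\tag{17}$$

The same bound holds if other sites are pinned to $+$ as well.

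## V. Application to the pure quantum Ising model

For $h>h_c$, the total susceptibility $\sum_y\chi_{0y}$ of the infinite lattice is finite [13]. By Eq. (15) it is at least $h^{-1}\sum_n\mathcal N_n(J/h)^n$, where $\mathcal N_n$ is the number of self-avoiding walks of $n$ steps. Therefore

$$\boxed{\ h_c/J\ \ge\ \mu_d\ }\tag{18}$$

where $\mu_d=\lim\mathcal N_n^{1/n}$ is the connective constant. The rigorous lower bounds on $\mu_d$ collected in [18] give the following comparison.

| $h_c/J$ | Block renormalization [1,4] | Eq. (18) | Exact value or Monte Carlo [19] |
|---|---|---|---|
| $d=1$ | $1$ | $\ge1$ | $1$ |
| $d=2$ | $1.856$ | $\ge2.62$ | $3.044$ |
| $d=3$ | $2.510$ | $\ge4.57$ | $5.158$ |

In $d=2,3$ the bound excludes the estimates of [4], and it lies closer to the true critical point.

## VI. Application to the random ferromagnetic quantum Ising model

### A. Definitions

On $\mathbb Z^d$, let the couplings $J_{ij}\in(0,1]$ be independent and identically distributed, with $\overline{|\ln J|}<\infty$. Let

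$$h_i=e^{\theta}u_i ,\tag{19}$$

where the $u_i$ are identically distributed, independent of each other and of the couplings, and $\overline{u^s+u^{-s}}<\infty$ for some $s>0$. The flat distributions of [4,6] are included, with the same control parameter $\theta$. The variables $Y_v$ of Eq. (17) have exponential tails.

Distances are measured in the maximum norm. Let $\Lambda_L(v)$ be the cube of radius $L$ around $v$, and $\Lambda_L=\Lambda_L(0)$. We write $|\partial\Lambda_L|$ for its number of outgoing bonds and $\epsilon_L$ for its gap.

Let $m_v(\tau)=\langle\sigma_v(0)\rangle$ when all spins outside $\Lambda_\tau(v)\times(-\tau,\tau)$ are pinned to $+$. As $\tau\to\infty$, it decreases to the spontaneous magnetization $m_v$. The critical point is $\theta_c=\inf\{\theta:\overline{m_0}=0\}$.

### B. Typical correlation length

In the block $B=\{1,\dots,L\}^d$, choose sites $x$ and $y$ on opposite faces, on a line parallel to the first axis. Let $J$ be the coupling that leaves $y$ along this line, and define

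$$K_L=J\,\chi^B_{xy},\qquad \frac1{\xi_{typ}}=\liminf_{L\to\infty}\Big(-\frac{\overline{\ln K_L}}{L}\Big).\tag{20}$$

As in [4], $\xi_{typ}$ measures the decay of the typical block variable. The average exists by Eqs. (15)–(17).

Let $\theta'>\theta_c$, and place $n$ such blocks in a row. By Eq. (14) and $J\le1$, the end-to-end susceptibility of the row is at least the product of the $n$ variables $K_L$. It is also bounded above by Eq. (16), where $M_v(\tau)\le m_v(\tau)$. Averaging the logarithms gives

$$n\,\overline{\ln K_L(\theta')}\ \le\ \ln4\tau+nL^d\ \overline{-\ln(1-m_0(\tau))} .$$

Divide by $n$ and let $n\to\infty$, then let $\tau\to\infty$. The last average tends to zero by Eq. (17) and dominated convergence. Hence

$$\overline{\ln K_L(\theta')}\le0\qquad\text{for all }\theta'>\theta_c .\tag{21}$$

For $L=1$ this shows that $\theta_c\ge\overline{\ln(J/u)}$. Appendix A shows that $\theta_c<\infty$.

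Every path from $x$ to $y$ contains at least $L$ sites. For $\theta\ge\theta'$, Eq. (3) then gives $K_L(\theta)\le e^{-(\theta-\theta')L}K_L(\theta')$. Letting $\theta'\downarrow\theta_c$, we obtain for every $d$, every $L$ and every $\theta>\theta_c$

$$\boxed{\ \overline{\ln K_L}\le-(\theta-\theta_c)L,\qquad \xi_{typ}\le\frac1{\theta-\theta_c}\ }\tag{22}$$

Thus $\nu_{typ}\le1$. In $d=1$, where $\theta_c=\overline{\ln(J/u)}$ [3], Eq. (12) shows that both relations are equalities.

The equal-time correlation across the block decays at least as fast. Indeed, the Griffiths inequalities give $G_{xy}(t)\ge G_{xy}(0)G_{yy}(t)\ge G_{xy}(0)e^{-2h_y|t|}$, so that $G_{xy}(0)\le h_y\chi_{xy}$.

There is also a version for the infinite lattice. Suppose that $\chi_{00}$ is almost surely finite at some $\theta'$. Equation (3) and $\chi_{0x}^2\le\chi_{00}\chi_{xx}$ then show that, for $\theta>\theta'$, the median of $\chi_{0x}$ is $O(e^{-(\theta-\theta')|x|})$.

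### C. Bound on the gap

Define the Simon–Lieb sum

$$\varphi_L(v)=\sum_{i\in\Lambda_L(v),\,j\notin\Lambda_L(v)}\chi^{\Lambda_L(v)}_{vi}J_{ij},\qquad \varphi_L=\varphi_L(0).\tag{23}$$

By Eq. (3), $\ln\varphi_L$ decreases with $\theta$ at a rate of at least $L$. Each sample therefore has a unique pseudo-critical point $\theta_L$, defined by $\varphi_L(\theta_L)=1/2$. Appendix A shows that $\mathbb P(\theta_L\ge\theta_c)$ is at least an inverse power of $L$ for all large $L=2^k$.

For $\theta\le\theta_L$ we have $\varphi_L\ge\frac12e^{L(\theta_L-\theta)}$, so some $\chi_{0i}$ is at least $e^{L(\theta_L-\theta)}/(2|\partial\Lambda_L|)$. Susceptibilities increase with the volume. By Eq. (4), the gap $\epsilon$ of any finite system containing $\Lambda_L$ therefore satisfies, in every sample,

$$\boxed{\ \ln\frac1{\epsilon(\theta)}\ \ge\ L\,(\theta_L-\theta)-\ln\big(4|\partial\Lambda_L|\big)\ }\qquad(\theta\le\theta_L).\tag{24}$$

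### D. Consequences at the critical point

Suppose that $\mathbb P(\theta_L>\theta_c+\delta)\ge L^{-q}$ for some $\delta>0$ and some positive integer $q$. For $N=L^{q+3}$, the cube $\Lambda_N$ contains $L^{q+1}$ independent translates of $\Lambda_L$. With probability at least $1-e^{-L}$, one of them has its pseudo-critical point above $\theta_c+\delta$. In that case

$$\ln\frac1{\epsilon_N(\theta_c)}\ge L\delta-\ln\big(4|\partial\Lambda_L|\big).\tag{25}$$

Equations (24) and (25) have three consequences.

**(i) A wide critical window gives a bound on $\psi$.** Suppose that $\theta_L-\theta_c\ge cL^{-1/\nu_{FS}}$ with probability at least $c>0$, where $\nu_{FS}>1$. Then, with the same probability and for large $L$, $\ln(1/\epsilon_L)\ge\frac c2L^{1-1/\nu_{FS}}$ at $\theta_c$. In terms of exponents,

$$\psi\ge1-\frac1{\nu_{FS}} .\tag{26}$$

**(ii) Rare samples suffice for activated scaling.** Suppose only that, for some $\nu>1$ and some $q$, $\mathbb P(\theta_L>\theta_c+L^{-1/\nu})\ge L^{-q}$ for infinitely many $L$. Then, along a sequence of sizes, $\ln(1/\epsilon_N)$ exceeds a positive power of $N$ with probability tending to one.

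**(iii) A finite dynamical exponent requires a narrow window.** Suppose that $\liminf_N\mathbb P(\epsilon_N(\theta_c)\ge N^{-z})>0$ for some finite $z$. Then, for every $q$, every $C>z(q+3)+d$ and all large $L$,

$$\mathbb P\Big(\theta_L>\theta_c+C\frac{\ln L}{L}\Big)<L^{-q}.\tag{27}$$

Otherwise Eq. (25) would give $\epsilon_N<N^{-z}$ with probability tending to one along a sequence.

A conventional critical point must thus have $\nu_{FS}\le1$. In the other direction, the bound of Chayes, Chayes, Fisher and Spencer [20] is $\nu_{FS}\ge2/d$. For log-normal $u_i$, it is immediate for the width of $\theta_L$. The spatial mean of $\ln u_i$ is Gaussian with width of order $L^{-d/2}$, is independent of the deviations from the mean, and shifts $\theta_L$ rigidly.

In $d=2$, a conventional critical point is therefore possible only at the marginal value $\nu_{FS}=1$. If $\theta_L$ scales with the value $\nu_{FS}\simeq1.24$–$1.25$ measured in [4,6], activated scaling follows from this static exponent alone, with $\psi\gtrsim0.19$.

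## VII. Application to correlated disorder

### A. Model

No hypothesis on $\nu_{FS}$ is needed when the disorder has a long-range component, however weak. Fix $0<\rho<2$ and $\kappa>0$. Keep $J_{ij}$ and $u_i$ as above, and take

$$h_i=e^{\theta+\Phi_i}u_i,\qquad \Phi_i=\kappa\sum_{k\ge0}2^{-k\rho/2}\,\Phi_i^{(k)},\qquad \Phi^{(k)}_i=2^{-kd/2}\sum_{j\in i+[0,2^k)^d}g^{(k)}_j ,\tag{28}$$

where the $g_j^{(k)}$ are further independent standard Gaussian variables.

The covariance of $\Phi^{(k)}$ at separation $x$ is $\prod_{\mu=1}^d(1-2^{-k}|x_\mu|)_+$. The covariance of $\Phi$ is therefore of order $|x|^{-\rho}$. In $d=2$, the range $\rho<2$ consists of the power laws that decay more slowly than the borderline case $r^{-2}$.

The proof of Eqs. (21) and (22) used only stationarity and integrability, so both remain valid. Together with Appendix A, this shows that $\theta_c$ is finite.

For $L=2^k$, split $\Phi=\Phi^{\le L}+\Phi^{>L}$ into the terms of index at most $k$ and the rest. On $\Lambda_L$, the field $\Phi^{(k+1)}$ involves only the $g^{(k+1)}_j$ in a cube of side $4L$. Let $\zeta$ be their sum, normalized to unit variance. Its covariance with each $\Phi^{(k+1)}_i$, $i\in\Lambda_L$, equals $2^{-d/2}$. Hence

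$$\Phi_i^{>L}=s_L\,\zeta+\tilde\Phi_i\quad(i\in\Lambda_L),\qquad s_L=\kappa\,2^{-d/2}(2L)^{-\rho/2},\tag{29}$$

where $\zeta$, $\tilde\Phi$ and $\Phi^{\le L}$ are independent.

### B. Width of the block variable

We vary $\zeta$ at fixed values of the other variables, as in the shift arguments of [20,21]. By Eq. (3), $\partial_\zeta\ln K_L\le-Ls_L$. The probability density of $\ln K_L$ is therefore at most $1/(\sqrt{2\pi}\,Ls_L)$. For every $\theta$, and in particular at $\theta_c$, its standard deviation satisfies

$$\boxed{\ \Delta_{\ln K_L}\ \ge\ c\,\kappa\,L^{1-\rho/2}\ }\tag{30}$$

with $c=c(d,\rho)>0$.

With $\psi$ defined by the critical width, as in [4], this means $\psi\ge1-\rho/2$. For the chain with $\rho<1$, it is the exact value found by Rieger and Iglói [22].

### C. Gap at the critical point

Appendix A defines an integer $p$ and a shift $\delta_L=A\kappa L^{-\rho/2}\sqrt{\ln L}$. Let $\varphi_L^{tr}$ be the sum (23) computed with $\Phi^{\le L}$ in place of $\Phi$.

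The conclusion of the criterion (A2) is false for $\theta=\theta_c-3\delta_L$. For all large $L=2^k$, we must therefore have

$$\mathbb P\big(\varphi_L^{tr}(\theta_c-3\delta_L)>\tfrac12\big)>L^{-p}.$$

Let $\mathcal E$ be the intersection of this event with $\{s_L\zeta\le-5\delta_L\}$. The two events are independent, and $\delta_L/s_L$ is a constant times $\sqrt{\ln L}$. Hence $\mathbb P(\mathcal E)\ge L^{-q}$ for an integer $q=q(d,\rho)$.

Let $\mathcal F$ be the event that $\tilde\Phi\le\delta_L$ on $\Lambda_L$. By the choice (A1), it fails with probability at most $1/L$ for large $L$.

On $\mathcal E\cap\mathcal F$ we have $\Phi^{>L}\le-4\delta_L$ on $\Lambda_L$. Each actual field at $\theta_c$ is then at most $e^{-\delta_L}$ times the truncated field at $\theta_c-3\delta_L$. Equation (3) gives $\varphi_L(\theta_c)\ge\frac12e^{L\delta_L}$. As in Eq. (24), any finite system containing this cube has

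$$\ln\frac1{\epsilon(\theta_c)}\ \ge\ A\kappa\,L^{1-\rho/2}\sqrt{\ln L}-\ln\big(4|\partial\Lambda_L|\big).\tag{31}$$

Now take $L^{q+1}$ translates of $\Lambda_L$ inside $\Lambda_{L^{q+3}}$, with centers $16L$ apart. Their events $\mathcal E$ are independent of each other, and jointly independent of their events $\mathcal F$. Consider the first translate for which $\mathcal E$ occurs. With probability at least $1-e^{-L}-1/L$, it exists and also satisfies $\mathcal F$.

The failure probabilities are summable over $L=2^k$. Apply the Borel–Cantelli lemma, and for each $N$ choose the largest $L=2^k$ with $L^{q+3}\le N$. Equation (31) then gives, almost surely for all large $N$,

$$\boxed{\ \epsilon_N(\theta_c)\le\exp\big(-N^{\psi_0}\big),\qquad \psi_0=\frac{1-\rho/2}{q+3}>0\ }\tag{32}$$

This holds in every dimension and for every $\kappa>0$. The exponent $\psi_0$ depends only on $d$ and $\rho$, and is not expected to be optimal.

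## VIII. Conclusion

The multiplication rule of the Fernandez-Pacheco procedure has exact counterparts in any dimension, Eqs. (3) and (14). They apply to the original Hamiltonian and involve no projection.

For the pure model, they give $h_c\ge\mu_dJ$. For the random ferromagnet, they give $\nu_{typ}\le1$ and bound the gap of each sample through its pseudo-critical point. For the correlated model (28), they prove the two signatures of infinite disorder: a width that grows as a power of the size, and an activated critical gap.

For strictly independent disorder in $d=2$, the proof of activated scaling is incomplete, because we have not excluded the marginal case $\nu_{FS}=1$. Our bounds do not decide between the estimates $\psi\simeq0.48$ and $\psi\simeq0.65$. They also rely on ferromagnetic couplings, and do not cover the spin-glass.

## Appendix A: Finite-size criterion

We adapt the multiscale method of Campanino, Klein and Perez [10] and of Klein [12], so that it starts from a condition on one finite cube. Independent disorder is the case $\kappa=0$.

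### 1. Statement

Let $p=d(d+3)+1$, and let $L$ be a power of $2$. The variance of $\Phi_i^{>L}$ is $\kappa^2L^{-\rho}/(2^\rho-1)$. Set

$$\delta_L=A\kappa L^{-\rho/2}\sqrt{\ln L},\qquad A^2=\frac{2(p+d+1)(d+3)}{2^\rho-1}.\tag{A1}$$

A centered Gaussian variable with at most this variance exceeds $\delta_L$ with probability at most $L^{-(p+d+1)(d+3)}$.

We show that for each $\theta_{min}$ there is an $L_{min}$ such that, for $\theta\ge\theta_{min}$ and $L\ge L_{min}$,

$$\mathbb P\big(\varphi^{tr}_L(\theta)>\tfrac12\big)\le L^{-p}\quad\Longrightarrow\quad\theta_c\le\theta+2\delta_L .\tag{A2}$$

Since $\varphi_L^{tr}\to0$ as $\theta\to\infty$, this implies $\theta_c<\infty$.

### 2. Deterministic step

Put $L'=L^{d+3}$ and $n_0=p(d+3)$. Call a site $v$ bad if $\varphi_L(v)>1/2$, and good otherwise. Assume that:

(a) $Y_v\le\sqrt L$ for all $v\in\Lambda_{2L'}$;

(b) the bad sites of $\Lambda_{L'}$ lie in at most $n_0$ cubes of radius $4L$.

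We claim that $\varphi_{L'}\le1/L'$ when $L$ is large.

*Local time scale.* Set $\tau_0=\exp(L^{d+1})$. For $v\in\Lambda_{L'}$, let $B=\Lambda_L(v)\cap\Lambda_{L'}$. Equations (16) and (17) with $\tau=1$ give

$$\sum_w\chi^B_{vw}\le4|\Lambda_L|\,e^{|\Lambda_L|\sqrt L}\le\tau_0/8 .$$

Because $G$ decreases with $|t|$, it follows that $\sum_wG^B_{vw}(\tau_0)\le1/16$.

*Time scale of the large cube.* Choose $n=O(\ln L)$ with $(3/4)^n\le1/(2|\Lambda_{L'}|)$. Pin the system $\Lambda_{L'}$ to $+$ at the times $\pm\tau$, where $\tau=(n+1)\tau_0$.

At a good site $v$, apply Eq. (7) to the region $B\times[t-\tau_0,t+\tau_0]$. The bracket is at most $1/2+1/8<3/4$. Each application moves the point by at most $L+1$ in space and $\tau_0$ in time. After $n$ applications, $M_v(\tau)\le(3/4)^n$ whenever no bad site lies within distance $n(L+1)$ of $v$.

These sites contribute a total factor of at most $2$ to the product in Eq. (16). By (b), there are $O((L\ln L)^d)$ other sites, and by (a) each contributes at most $e^{\sqrt L}$. Every susceptibility of $\Lambda_{L'}$, and of its subsets, is therefore at most

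$$\chi_{max}=\exp(2L^{d+1}).$$

*Decay across a shell.* By (b), there are integers $0<\ell_1<\ell_2<L'$ with $\ell_2-\ell_1\ge L'/(n_0+2)$, such that all sites with $\ell_1\le|v|\le\ell_2$ are good.

In the system $\Lambda_{\ell_2}$, Eq. (6) gives $\chi_{v0}\le\frac12\max_{|w-v|\le L+1}\chi_{w0}$ whenever $|v|\ge\ell_1+L+1$. Iterating from $|v|=\ell_2$ yields

$$\chi^{\Lambda_{\ell_2}}_{v0}\le\chi_{max}\,2^{-\lfloor(\ell_2-\ell_1)/(L+1)\rfloor}.$$

Finally, apply Eq. (6) in $\Lambda_{L'}$ to the subset $\Lambda_{\ell_2}$. For some $c=c(d)>0$ and large $L$, this gives

$$\varphi_{L'}\le|\partial\Lambda_{L'}|^2\,\chi_{max}^2\,2^{-cL^{d+2}}\le1/L' .$$

### 3. Iteration

Assume the hypothesis of (A2), and consider the fields truncated at $L$, at the parameter $\theta$.

Condition (a) fails with probability $O(L'^de^{-c\sqrt L})$, uniformly in $\theta\ge\theta_{min}$, because $Y_v$ has exponential tails.

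If condition (b) fails, there are $n_0+1$ bad sites at mutual distances larger than $4L$. For given sites, these events are independent. The probability of failure is therefore at most

$$\big(|\Lambda_{L'}|\,L^{-p}\big)^{n_0+1}\le(3^d/L)^{n_0+1}=o(L'^{-p}).$$

Now pass to the parameter $\theta+\delta_L$, with $\Phi$ either truncated at $L'$ or not truncated at all. By (A1), the new fields are at least as large as the old ones throughout $\Lambda_{L'}$, except with probability $O(L'^{-p-1})$. By the deterministic step and the Griffiths inequalities, both new environments satisfy

$$\mathbb P\big(\varphi_{L'}(\theta+\delta_L)>1/L'\big)\le L'^{-p}.\tag{A3}$$

The truncated version of (A3) reproduces the hypothesis of (A2) at the scale $L'$. We can thus iterate along $L_0=L$, $L_{j+1}=L_j^{d+3}$, with a total shift $\sum_j\delta_{L_j}\le2\delta_L$.

The untruncated version then shows that $\varphi_{L_j}(\theta+2\delta_L)\to0$ in probability. Equation (7) with $\tau\to\infty$ gives $m_0\le\varphi_{L_j}$ for every $j$. Hence $m_0=0$ almost surely at $\theta+2\delta_L$, which proves (A2).
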